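\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ai}{Disclosure on the use of AI}
\newcommand{\kah}{K\"{a}hler}
\newcommand{\ma}{Monge--Amp\`ere}
\newcommand{\e}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
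\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Differentiation of sections and the free energy criterion
for coupled {\kah}--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aoi and Nakamura characterized the existence of a coupled {\kah}--Einstein
metric on a Fano manifold with finite automorphism group by the
non-Archimedean coupled free energy of test configurations for the
anticanonical bundle. Their argument depends on the non-Archimedean
Calabi--Yau theorem and on Trusiani's solution of the entropy regularization
conjecture. In this paper, we prove their theorem without either result.
The new step is an elementary approximation of the Dirac mass at a divisorial
valuation. We obtain it by differentiating sections and comparing intersection
numbers in consecutive degrees, with no use of multiplier ideals, Nadel
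vanishing or orthogonality estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be an $n$-dimensional Fano manifold, and write
$$
-K_X=L_1+\cdots+L_m
$$
with $L_i$ ample $\Q$-line bundles. Following Hultgren--Witt Nystr\"om
\cite{HW}, {\kah} metrics $\omega_i\in c_1(L_i)$ are said to form a coupled
{\kah}--Einstein metric when each of them has Ricci form $\sum_i\omega_i$.
Zhang \cite{Zh} showed that such a metric exists if the coupled
delta-invariant of Rubinstein--Tian--Zhang \cite{RTZ} exceeds $1$, and
Fujita--Hashimoto \cite{FH} characterized existence by a stability condition
on $m$-tuples of test configurations.

Aoi--Nakamura \cite{AN} recently adapted the thermodynamical formalism of
Berman \cite{Ber} and Boucksom--Jonsson \cite{BJ18} to this problem. They
introduced the coupled free energy and its non-Archimedean counterpart
(see \S\ref{functionals}),
$$
F^{\cp}_{-\gamma}=\Ent-\gamma E^{\cp},\qquad
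F^{\cp,\NA}_{-\gamma}=\Ent^{\NA}-\gamma E^{\cp,\NA},
$$
and found that test configurations for the single polarization $-K_X$ already
detect existence. Our purpose is to give a simpler proof of this theorem.

\begin{thm}[{\cite[Theorem 1.6]{AN}}]\label{main}
If ${\rm Aut}(X)$ is finite, then the five conditions below are equivalent.
\begin{enumerate}
\item[\rm(1)] $(X,\{L_i\}_i)$ has a unique coupled {\kah}--Einstein metric.
\item[\rm(2)] $F^{\cp}_{-1}$ is coercive: $F^{\cp}_{-1}\geq\e E^{\cp}-C$ on
$\cM^1(X)$ for some $\e,C>0$.
\item[\rm(3)] $F^{\cp}_{-1}$ is weakly lower semicontinuous on the space
$\cP(X)$ of probability measures.
\item[\rm(4)] $(X,\{L_i\}_i)$ is thermodynamically $K$-stable:
$F^{\cp,\NA}_{-1-\e}\geq0$ on $\cM^{1,\NA}(X)$ for some $\e>0$.
\item[\rm(5)] For some $\e>0$, we have
$F^{\cp,\NA}_{-1-\e}(\MA^{\NA}(\phi))\geq0$ for all $\phi\in\cH^{\NA}(-K_X)$.
\end{enumerate}
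\end{thm}

The difficulty is to deduce the other conditions from (5). In \cite{AN}, an
arbitrary measure of finite energy is approximated, together with its entropy,
by {\ma} measures of test configurations. This uses the non-Archimedean
Calabi--Yau theorem, two reductions due to Li \cite{Li}, the independence of
the strong topology from the polarization \cite{BJ22}, and the special Fujita
approximation theorem of Trusiani \cite{Tru}. Trusiani bounds the
discrepancies of the Rees valuations of an ideal in terms of its multiplier
ideal. He then compares base ideals with their multiplier ideals uniformly in
the degree, and concludes by orthogonality. The simplest version of this
argument that we know is Boucksom's appendix to \cite{Tru}, which is based on
Nadel vanishing; see also the appendix to \cite{FHX}.

We replace this whole chain by a direct proof of the following statement.

\begin{thm}[proved in Section \ref{approximation}]\label{dirac}
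Let $L$ be an ample $\Q$-line bundle on a complex projective manifold $X$, and
let $v=\ord_Z$ for a prime divisor $Z$ over $X$. Then there are
$\phi_j\in\cH^{\NA}(L)$ whose measures $\nu_j=\MA^{\NA}(\phi_j)$ satisfy
$$
\nu_j(\{v\})\to1,\qquad \Ent^{\NA}(\nu_j)\to A_X(v).
$$
\end{thm}

For the proof, put $\Phi_k(w)=\max(v(s)-w(s))$, where $s$ runs over the
non-zero sections of $kL$, and let $\mu_k=\MA^{\NA}(\Phi_k/k)$. After replacing
$L$ by a multiple, we show three things.
\begin{itemize}
\item $\mu_k(\{v\})\to1$, by ordinary Fujita approximation.
\item $A_X\leq n(C+\Phi_{k+1}-\Phi_k)$ on the support of $\mu_k$, because a
derivative of a section of $kL$ is a section of $(k+1)L$.
\item $\liminf_k\int(\Phi_{k+1}-\Phi_k)\,d\mu_k=0$, because otherwise the
energies of $\Phi_k/k$, which are bounded, would grow like the harmonic series.
\end{itemize}
Dirac masses are enough for Theorem \ref{main}. Moreover, the energy enters
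$F^{\cp,\NA}_{-\gamma}$ with a minus sign, so we need only its lower
semicontinuity, which holds by definition.

The functions $\Phi_k/k$ are the canonical approximants considered by
Boucksom--Jonsson \cite{BJ23}, and the convergence of their entropy is a case
of Trusiani's theorem. The idea of bounding the discrepancy of a Rees valuation
by a loss of vanishing order is his, and his proof also involves derivatives,
through Jacobian ideals. He mentions an unpublished shorter argument for his
bound, and we claim no novelty for the Jacobian computation in Lemma
\ref{discrepancy}. Differentiating sections at the cost of a fixed ample twist
is a classical device; see \cite{ELN}. Our contribution is to compare degree
$k$ with degree $k+1$, rather than with a multiplier ideal, and to remove the
resulting error by summing over $k$. We do not reprove the regularization of
general measures, since it is not needed.

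The remaining implications in Theorem \ref{main} follow known methods, which
are credited where they appear. We prove all of them. No result of \cite{AN}
is used, and the only facts quoted about the coupled problem are the regularity
and uniqueness theorems of \cite{HW}.

Section \ref{functionals} fixes notation and states background results.
Section \ref{approximation} contains the proof of Theorem \ref{dirac}. In
Section \ref{stability} we establish the two cycles
$$
(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1),\qquad
(2)\Rightarrow(4)\Rightarrow(5)\Rightarrow(2).
$$

\begin{ai}
This paper was written by an AI system.
\end{ai}

\section{Free energies and test configurations}\label{functionals}

\subsection{Functionals in the complex setting}

Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Choose Hermitian metrics
$|\cdot|$ on the $L_i$ with {\kah} curvature forms $\omega_i$, and let $dV$ be
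the volume form of mass one with ${\rm Ric}\,dV=\sum_i\omega_i$. Let
$\cH(L_i)\subset\cE^1(L_i)$ be the spaces of {\kah} potentials and of finite
energy potentials for $\omega_i$, and let $\cH\subset\cE^1$ be their products
over $i$. For $u\in\cE^1(L_i)$, set
$$
\MA_i(u)=\frac{(\omega_i+dd^cu)^n}{L_i^n},\qquad
\cE_i(u)=\frac1{(n+1)L_i^n}\sum_{j=0}^n
\int_Xu\,(\omega_i+dd^cu)^j\wedge\omega_i^{n-j}.
$$
The functional $\cE_i$ is upper semicontinuous in $L^1$ and continuous along
decreasing sequences, and $\cE_i(u)\leq\int u\,\MA_i(0)$. Every
$u\in\cE^1(L_i)$ is a decreasing limit of {\kah} potentials, and
$e^{-u}\in L^p$ for all $p<\infty$. For these facts, see \cite{GZ}.

The energies of $\mu\in\cP(X)$ are
$$
E_i(\mu)=\sup_{u\in\cH(L_i)}\Big(\cE_i(u)-\int_Xu\,d\mu\Big),\qquad
E^{\cp}=\sum_iE_i,
$$
and $\cM^1(X)=\{E^{\cp}<\infty\}$. Let $\Ent$ be the entropy relative to $dV$,
which is weakly lower semicontinuous. For $\gamma>0$, the coupled free energy
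$F^{\cp}_{-\gamma}$ is $\Ent-\gamma E^{\cp}$ on $\cM^1(X)$ and $+\infty$
elsewhere. The coupled Ding functional of $\phi=(\phi_i)_i\in\cE^1$ is
$$
D^{\cp}_{-\gamma}(\phi)=-\frac1\gamma\log\int_X
e^{-\gamma\sum_i(\phi_i-\cE_i(\phi_i))}dV.
$$
It is continuous along decreasing sequences, so it has the same infimum on
$\cH$ as on $\cE^1$. We abbreviate $D=D^{\cp}_{-1}$.

\begin{thm}\label{known}
The following statements hold.
\begin{enumerate}
\item[\rm(a)] {\rm(\cite{BBGZ})} For $\mu\in\cM^1(X)$ there is
$\phi^\mu\in\cE^1$ with $\sup\phi_i^\mu=0$, $\MA_i(\phi^\mu_i)=\mu$ and
$E_i(\mu)=\cE_i(\phi_i^\mu)-\int\phi_i^\mu d\mu\leq-n\cE_i(\phi_i^\mu)$ for
each $i$.
\item[\rm(b)] {\rm(\cite[Theorem 2.17]{BBEGZ})} On each set $\{\Ent\leq C\}$,
the energy $E_i$ is finite and weakly continuous.
\item[\rm(c)] {\rm(\cite[Theorem 0.2]{DK})} If $(\sum_i\omega_i)$-psh functions
$\psi_j$ converge to $\psi$ in $L^1$ and $e^{-\psi}\in L^p$, then
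$\int e^{-\beta\psi_j}dV\to\int e^{-\beta\psi}dV$ for $0<\beta<p$.
\item[\rm(d)] {\rm(\cite{BBGZ,Bern}; see \cite[\S4]{HW})} Let $\phi\in\cH$ with
$\sup\phi_i=0$, and let $u_t=(u_{i,t})_i$, $0\leq t\leq1$, be the tuple of weak
geodesics from $0$ to $\phi$. Then
$\max\{\phi_i,t\inf\phi_i\}\leq u_{i,t}\leq0$,
$\cE_i(u_{i,t})=t\cE_i(\phi_i)$, and $D(u_t)$ is convex in $t$.
\item[\rm(e)] {\rm(\cite[Theorems 2.4 and B]{HW})} A minimizer of $D$ on
$\cE^1$ defines a smooth coupled {\kah}--Einstein metric. If ${\rm Aut}(X)$ is
finite, there is at most one such metric.
\end{enumerate}
\end{thm}

The next lemma is Berman's duality \cite{Ber}, in the coupled form noted in
\cite{AN}.

\begin{lemma}\label{duality}
We have $\inf_{\cP(X)}F^{\cp}_{-\gamma}=\gamma\inf_{\cH}D^{\cp}_{-\gamma}$, and
$F^{\cp}_{-1}(\mu)\geq D(\phi^\mu)$ for $\mu\in\cM^1(X)$. In particular,
condition {\rm(2)} holds if and only if $D^{\cp}_{-\gamma}$ is bounded below
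for some $\gamma>1$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\Ent(\mu)+\int f\,d\mu\geq-\log\int e^{-f}dV$ for
$f\in L^1(\mu)$. For smooth $f$, equality holds when $\mu$ is proportional to
$e^{-f}dV$. The choice $f=\sum_i(\phi_i^\mu-\cE_i(\phi_i^\mu))$ gives
$F^{\cp}_{-1}(\mu)\geq D(\phi^\mu)$. Since finite entropy implies finite energy,
$$
F^{\cp}_{-\gamma}(\mu)=\inf_{\phi\in\cH}
\Big(\Ent(\mu)+\gamma\int_X\sum_i(\phi_i-\cE_i(\phi_i))\,d\mu\Big)
$$
for every $\mu\in\cP(X)$. Take the infimum over $\mu$ and exchange the two
infima. Finally, (2) says that $F^{\cp}_{-1-\e}$ is bounded below for some
$\e>0$.
\end{proof}

\subsection{Functionals in the non-Archimedean setting}

Our references are \cite{BHJ17,BJ22}. The Berkovich space $X^{\NA}$ contains
the divisorial valuations $c\ord_Z$, where $c\in\Q_{\geq0}$ and $Z$ is a prime
divisor on a smooth birational model $\pi:Y\to X$. The log discrepancy $A_X$ is
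the greatest lower semicontinuous function on $X^{\NA}$ with
$A_X(c\ord_Z)=c(1+\ord_ZK_{Y/X})$; see \cite[Theorem 2.1]{BJ18} and \cite{BJ23}.

Test configurations $\cX$ will be normal, compactified over $\PP^1$, and
equipped with an equivariant morphism to $X\times\PP^1$ that is an isomorphism
away from $t=0$. Here $t$ is the coordinate on $\PP^1$. We omit pull-backs from
the notation. A component $E$ of the central fiber $\cX_0=\sum b_EE$ defines the
divisorial valuation $v_E=b_E^{-1}\ord_E|_{\C(X)}$, and every divisorial
valuation arises in this way. By \cite[\S4]{BHJ17}, for $f_\lambda\in\C(X)$ we
have
\begin{align}
\ord_E\Big(\sum_\lambda f_\lambda t^\lambda\Big)
&=b_E\min_\lambda\,(v_E(f_\lambda)+\lambda),\label{gauss}\\
1+\ord_EK_{\cX/X\times\PP^1}&=b_E\,(A_X(v_E)+1).\label{logdisc}
\end{align}

Let $L$ be an ample $\Q$-line bundle. A semiample test configuration
$(\cX,\cL)$ for $(X,L)$ determines a continuous function $\phi$ on $X^{\NA}$
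such that $\cL=L+\sum b_E\phi(v_E)E$, on $\cX$ and on every higher model. These
functions form $\cH^{\NA}(L)$, and
$$
\cE_L^{\NA}(\phi)=\frac{\cL^{n+1}}{(n+1)L^n},\qquad
\MA^{\NA}(\phi)=\frac1{L^n}\sum_Eb_E(\cL^n\cdot E)\,\delta_{v_E}.
$$
The probability measure $\MA^{\NA}(\phi)$ does not change when $L$ and $\cL$
are multiplied by the same positive rational number. For a Radon probability
measure $\mu$ on $X^{\NA}$, set
$$
\Ent^{\NA}(\mu)=\int A_X\,d\mu,\qquad
E^{\NA}_L(\mu)=\sup_{\phi\in\cH^{\NA}(L)}
\Big(\cE_L^{\NA}(\phi)-\int\phi\,d\mu\Big).
$$
By monotone approximation, allowing all $\phi$ of finite energy gives the same
supremum. As a supremum of continuous functions, $E_L^{\NA}$ is weakly lower
semicontinuous. We put $E^{\cp,\NA}=\sum_iE^{\NA}_{L_i}$, and define
$F^{\cp,\NA}_{-\gamma}=\Ent^{\NA}-\gamma E^{\cp,\NA}$ on
$\cM^{1,\NA}(X)=\{E^{\cp,\NA}<\infty\}$. This space contains the {\ma} measures
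of all semiample test configurations.

\begin{thm}\label{knownNA}
Let $S_L(Z)=(L^n)^{-1}\int_0^\infty{\rm vol}(\pi^*L-xZ)\,dx$.
\begin{enumerate}
\item[\rm(a)] {\rm(\cite{BJ22}, \cite[Theorem 3.6]{BHJ19})} Each
$\phi\in\cH^{\NA}(L_i)$ has the form $\phi(w)=k^{-1}\max_j(\lambda_j-w(s_j))$,
where $kL_i$ is very ample, $(s_j)$ is a basis of $H^0(X,kL_i)$ and
$\lambda_j\in\mathbb Z$. The {\kah} potentials
$u_\tau=k^{-1}\log\sum_je^{\tau\lambda_j}|s_j|^2$ satisfy
$\cE_i(u_\tau)/\tau\to\cE^{\NA}_{L_i}(\phi)$ as $\tau\to\infty$.
\item[\rm(b)] {\rm(\cite[\S7]{BBJ})} $E^{\NA}_L(\delta_{\ord_Z})=S_L(Z)$.
\item[\rm(c)] {\rm(\cite[Corollary 3.6]{BlJ})} Let $\eta>0$. For all
sufficiently large and divisible $k$, every basis $s_1,\dots,s_N$ of
$H^0(X,kL)$ and every $Z$ satisfy
$\frac1{kN}\sum_j\ord_Z(s_j)\leq(1+\eta)S_L(Z)$.
\end{enumerate}
\end{thm}

\section{Test configurations concentrating at a divisorial valuation}
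\label{approximation}

In this section we prove Theorem \ref{dirac}, so $X$ is any projective manifold
of dimension $n$ and $v=\ord_Z$. After replacing $L$ by a multiple, we may
assume that $L=2H$, where $H$ is very ample and $T_X\otimes H$ is globally
generated. Put $V=L^n$ and $R_k=H^0(X,kL)$, and fix an integer $T$ such that
$v(s)\leq kT$ for all $k$ and all $s\in R_k\setminus0$.

For a divisorial valuation $w$, define
$$
\Phi_k(w)=\max_{s\in R_k\setminus0}\,(v(s)-w(s)).
$$
Since some section of $L$ does not vanish at the center of $w$,
\begin{equation}\label{bounds}
0\leq\Phi_k\leq kT,\qquad \Phi_k\leq\Phi_{k+1},\qquad \Phi_k(v)=0.
\end{equation}

For $s\in R_k\setminus0$, consider the rational section $\tilde s=t^{-v(s)}s$
of $kL$ on $X\times\PP^1$. Let $W_k$ be the span of these sections. It is
finite-dimensional and $\C^*$-invariant, and $W_kW_l\subset W_{k+l}$ because
$v$ is a valuation. Away from $t=0$ its elements are regular, and those with
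$v(s)=0$ span $R_k$, so there are no base points there. An equivariant
resolution of the base locus therefore gives a test configuration $\cX$ on
which $W_k$ generates the line bundle
$$
\cL_k=kL+G_k,\qquad G_k=\sum_Eb_E\Phi_k(v_E)E.
$$
The coefficients of $G_k$ come from the formula
$\ord_E\tilde s=b_E(v_E(s)-v(s))$. In particular, $\cL_k$ is nef on the
compactification, and $(\cX,\cL_k/k)$ is a semiample test configuration for
$(X,L)$. Its {\ma} measure is
$$
\mu_k=\frac1{k^nV}\sum_Eb_E(\cL_k^n\cdot E)\,\delta_{v_E}.
$$
We may replace $\cX$ by a higher model without changing $\mu_k$ or
$\cL_k^{n+1}$.

\subsection{The mass at $v$}

We use Fujita approximation in the following form, whose proof is a count of
lattice points in Okounkov bodies.

\begin{thm}[{\cite[Theorem 3.5]{LM}}]\label{fujita}
Let $U_\bullet$ be a graded linear series on a projective variety of dimension
$n$. Suppose that $\dim U_k\sim Vk^n/n!$ and that $U_k$ defines a birational
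map onto its image for all large $k$. Let $U_k^p\subset U_{kp}$ be the span of
the $p$-fold products of elements of $U_k$. Then
$$
\lim_{k\to\infty}\lim_{p\to\infty}\frac{n!\dim U_k^p}{(kp)^n}=V.
$$
\end{thm}

\begin{lemma}\label{mass}
We have $\mu_k(\{v\})\to1$.
\end{lemma}

\begin{proof}
Fix a smooth test configuration $\cY$ with a component $E\subset\cY_0$ such
that $v_E=v$. As $v$ is integer-valued, \eqref{gauss} gives $b_E=1$. Thus $W_k$
consists of regular sections of $k(L+T(\cY_0-E))$, and the restrictions
$U_k=W_k|_E$ form a graded linear series on $E$. By \eqref{gauss},
$$
U_k\simeq\bigoplus_{\lambda\geq0}
\{s\in R_k:v(s)\geq\lambda\}/\{s\in R_k:v(s)>\lambda\},
$$
so $\dim U_k=\dim R_k\sim Vk^n/n!$. Again by \eqref{gauss}, the field $\C(E)$
is generated by the restrictions of the functions $t^{-v(f)}f$ with
$f\in\C(X)^*$, and finitely many of them suffice. For all large $k$, each of
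these $f$ is a quotient $s/s'$ of elements of $R_k$, and then
$t^{-v(f)}f=\tilde s/\tilde s'$. Hence $U_k$ is birational for large $k$.

Take $\cX$ above $\cY$, and write $E$ also for the strict transform. It does
not occur in $G_k$, since $\Phi_k(v)=0$. Thus $U_k^p$ embeds in
$H^0(E,p\cL_k)$, whose dimension is $p^n(\cL_k^n\cdot E)/n!+o(p^n)$. Theorem
\ref{fujita} now gives $\cL_k^n\cdot E\geq k^n(V-o(1))$.
\end{proof}

\subsection{The log discrepancy on the support of $\mu_k$}

\begin{lemma}\label{discrepancy}
There is a constant $C>0$, independent of $k$, such that
$$
A_X\leq n\,(C+\Phi_{k+1}-\Phi_k)\quad\text{on the support of }\mu_k.
$$
\end{lemma}

\begin{proof}
Fix bases of $H^0(X,H)$ and $H^0(X,T_X\otimes H)$. For members $x$ and $\xi$ of
these bases, $\theta=\xi/x$ is a rational vector field. If $z$ is a local
equation of $Z\subset Y$, there is an integer $C\geq1$ such that all the
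finitely many fields $z^{C-1}\theta$ are regular at the generic point of $Z$.
By the Leibniz rule, $v(\theta f)\geq v(f)-C$ for every $f\in\C(X)$.

For $s\in R_k\setminus0$, put $f=s/x^{2k}$ and $s'=x^{2k+2}\,\theta f$. In a
local trivialization of $H$ we have $s'=x\,\xi(s)-2k\,s\,\xi(x)$. Thus
$s'\in R_{k+1}$, and $v(s')\geq v(s)-C$. Suppose that $w$ is a divisorial
valuation with $w(x)=0$ and $v(s)-w(s)=\Phi_k(w)$. Then
$w(s')\geq v(s')-\Phi_{k+1}(w)$ gives
\begin{equation}\label{derivative}
w(\theta f/f)=w(s')-w(s)\geq-\big(C+\Phi_{k+1}(w)-\Phi_k(w)\big).
\end{equation}
This is trivially true if $s'=0$.

Now let $w=v_E$ with $\cL_k^n\cdot E>0$. Choose $x$ and $\xi_1,\dots,\xi_n$
from our bases so that, at the center of $w$ on $X$, the section $x$ does not
vanish and the fields $\theta_l=\xi_l/x$ form a frame of $T_X$. Let $\sigma$ be
the $n$-form dual to $\theta_1\wedge\dots\wedge\theta_n$.

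The sections $\tilde s$ generate $\cL_k$, so they define a generically finite
morphism on $E$. We can therefore choose $s_0,\dots,s_n\in R_k$ such that no
$\tilde s_j$ vanishes identically on $E$ as a section of $\cL_k$, and such that
the functions $y_j=\tilde s_j/\tilde s_0$, $1\leq j\leq n$, have algebraically
independent restrictions to $E$. The first property means that
$v(s_j)-w(s_j)=\Phi_k(w)$. By the second, the form
$$
\Omega=\frac{dt}t\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}
$$
has a pole of order exactly one along $E$, since its residue is
$b_E\bigwedge_jd\log(y_j|_E)\neq0$.

Put $f_j=s_j/x^{2k}$. As $y_j$ equals $f_j/f_0$ times a power of $t$,
$$
\Omega=J\,\frac{dt}t\wedge\sigma,\qquad
J=\det\Big(\frac{\theta_lf_j}{f_j}-\frac{\theta_lf_0}{f_0}\Big)_{1\leq j,l\leq n}.
$$
The form $dt\wedge\sigma$ generates $K_{X\times\PP^1}$ at the center of $E$.
So \eqref{logdisc} gives
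$$
-1=\ord_E\Omega=b_E\,w(J)+b_EA_X(w)-1.
$$
Hence $A_X(w)=-w(J)$, and it remains to apply \eqref{derivative} to the entries
of the determinant.
\end{proof}

\subsection{Consecutive degrees and the proof of Theorem \ref{dirac}}

\begin{lemma}\label{telescope}
The numbers $g_k=\int(\Phi_{k+1}-\Phi_k)\,d\mu_k\geq0$ satisfy
$\liminf_kg_k=0$.
\end{lemma}

\begin{proof}
Put $a_k=\cL_k^{n+1}$. On $\cX$, the bundles $L$ and $\cL_k$ are nef,
$L^{n+1}=0$, and $0\leq G_k\leq kT\cX_0$. Hence
\begin{equation}\label{bounded}
0\leq a_k=G_k\cdot\sum_{j=0}^n\cL_k^j\,(kL)^{n-j}\leq(n+1)TVk^{n+1}.
\end{equation}
By \eqref{bounds} and Lemma \ref{mass},
$\int\Phi_k\,d\mu_k\leq kT(1-\mu_k(\{v\}))=o(k)$. Therefore
\begin{equation}\label{mixed}
kL\cdot\cL_k^n=a_k-G_k\cdot\cL_k^n
=a_k-k^nV\!\int\Phi_k\,d\mu_k=a_k-o(k^{n+1}).
\end{equation}

Work on a model carrying both $\cL_k$ and $\cL_{k+1}$. The nef bundles
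$\cL_{k+1}$ and $\cL_k+L$ differ by the effective divisor $G_{k+1}-G_k$.
Discarding non-negative terms and using \eqref{mixed}, we get
\begin{align*}
a_{k+1}&=(\cL_k+L)^{n+1}
+(G_{k+1}-G_k)\cdot\sum_{j=0}^n\cL_{k+1}^j(\cL_k+L)^{n-j}\\
&\geq a_k+(n+1)L\cdot\cL_k^n+(G_{k+1}-G_k)\cdot\cL_k^n\\
&=\Big(1+\frac{n+1}k\Big)a_k+k^n\big(Vg_k-o(1)\big).
\end{align*}
By \eqref{bounded}, replacing $1+\frac{n+1}k$ with $(1+\frac1k)^{n+1}$ costs
only $O(k^{n-1})$. Thus
$$
\frac{a_{k+1}}{(k+1)^{n+1}}-\frac{a_k}{k^{n+1}}
\geq\frac{k^n}{(k+1)^{n+1}}\big(Vg_k-o(1)\big).
$$
If $\liminf g_k>0$, summing over $k$ shows that $a_k/k^{n+1}\to\infty$. This
contradicts \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirac}]
Applying Lemma \ref{discrepancy} at the points other than $v$, we obtain
$$
\mu_k(\{v\})A_X(v)\leq\Ent^{\NA}(\mu_k)
\leq A_X(v)+nC\big(1-\mu_k(\{v\})\big)+ng_k.
$$
By Lemmas \ref{mass} and \ref{telescope}, a subsequence of $(\mu_k)$ has the
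required properties.
\end{proof}

\section{Coercivity of the coupled free energy and stability}\label{stability}

We return to the Fano manifold $X$ and the decomposition $-K_X=\sum_iL_i$.

\subsection{Existence, coercivity and lower semicontinuity}

The first implication below follows the method of Darvas--Rubinstein \cite{DR}.
The other two are the usual variational arguments, as in \cite{BBEGZ,AN}.

\begin{prop}\label{analytic}
If ${\rm Aut}(X)$ is finite, then conditions {\rm(1)}, {\rm(2)} and {\rm(3)}
are equivalent.
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. A change of reference metrics alters $\Ent$ and $E^{\cp}$
by bounded amounts. So we may assume that $(\omega_i)_i$ is coupled
{\kah}--Einstein, that is, $\MA_i(0)=dV$ for all $i$. Write $D=\Lambda+\ell$,
where
$$
\Lambda(\phi)=-\log\int_Xe^{-\sum_i\phi_i}dV,\qquad
\ell(\phi)=-\sum_i\cE_i(\phi_i).
$$
Let $\phi\in\cH$ with $\sup\phi_i=0$, and let $u_t$ be as in Theorem
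\ref{known}(d). Since $u_{i,t}=O(t)$ uniformly,
$$
tD(\phi)\geq D(u_t)\geq\Lambda(u_t)-\int_X\sum_iu_{i,t}\,dV=O(t^2).
$$
Hence $D\geq0$ on $\cH$, and therefore on $\cE^1$.

The set $K=\{u\in\cE^1:\sup u_i=0\text{ for all }i,\ \ell(u)\leq1\}$ is compact
in $L^1$, and $\Lambda$ is continuous on $K$ by Theorem \ref{known}(c). We
claim that $\Lambda>-1$ on $K$. Indeed, if $u\in K$ and $\Lambda(u)\leq-1$,
then $D(u)\leq0$, so $u$ minimizes $D$. Theorem \ref{known}(e) forces $u=0$,
whereas $\Lambda(0)=0$. By compactness, $\Lambda\geq c-1$ on $K$ for some
$c>0$.

If $\ell(\phi)\geq1$, take $t=1/\ell(\phi)$. Then $u_t\in K$ and $\ell(u_t)=1$,
so $tD(\phi)\geq D(u_t)\geq c$. Together with $D\geq0$, this shows that
$$
D(\phi)\geq c\sum_i(\sup\phi_i-\cE_i(\phi_i))-c
$$
on $\cH$, and by decreasing approximation on $\cE^1$. Lemma \ref{duality} and
Theorem \ref{known}(a) give
$F^{\cp}_{-1}(\mu)\geq D(\phi^\mu)\geq\frac cnE^{\cp}(\mu)-c$.

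$(2)\Rightarrow(3)$. Suppose that $\mu_j\to\mu$ weakly and
$F^{\cp}_{-1}(\mu_j)\leq b$. Coercivity bounds $E^{\cp}(\mu_j)$, and hence
$\Ent(\mu_j)$. The lower semicontinuity of $\Ent$ and Theorem \ref{known}(b)
then give $F^{\cp}_{-1}(\mu)\leq b$.

$(3)\Rightarrow(1)$. As $\cP(X)$ is compact, $F^{\cp}_{-1}$ has a minimizer
$\mu$, which lies in $\cM^1(X)$. By Lemma \ref{duality},
$D(\phi^\mu)\leq F^{\cp}_{-1}(\mu)=\inf D$. Now apply Theorem \ref{known}(e).
\end{proof}

\subsection{From coercivity to thermodynamical $K$-stability}

We test the Ding functional on Fubini--Study rays and integrate over a thin
tube around a divisor. This is the elementary half of the slope computations in
\cite{BBJ,RTZ}. No {\ma} equation has to be solved.

\begin{prop}\label{necessary}
If $D^{\cp}_{-\gamma}$ is bounded below, then $F^{\cp,\NA}_{-\gamma}\geq0$ on
$\cM^{1,\NA}(X)$.
\end{prop}

\begin{proof}
Take $\phi_i\in\cH^{\NA}(L_i)$, with rays $u_{i,\tau}$ as in Theorem
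\ref{knownNA}(a). Let $w=c\ord_Z$ with $c\in\Q_{\geq0}$. Choose a closed unit
coordinate polydisc in $Y$, centered at a general point of $Z=\{z_1=0\}$, on
which $\pi^*dV$ is comparable to $|z_1|^{2\ord_ZK_{Y/X}}$ times Lebesgue
measure. The part of the polydisc where $|z_1|^2\leq e^{-c\tau}$ has
$\pi^*dV$-volume $e^{-\tau A_X(w)+O(1)}$. On this part, each fixed section $s$
satisfies $|s|^2=O(e^{-\tau w(s)})$, so $u_{i,\tau}\leq\tau\phi_i(w)+O(1)$.
Consequently,
$$
\gamma D^{\cp}_{-\gamma}((u_{i,\tau})_i)\leq\tau A_X(w)
+\gamma\sum_i\big(\tau\phi_i(w)-\cE_i(u_{i,\tau})\big)+O(1).
$$
The left side is bounded below. Dividing by $\tau\to\infty$ gives
$$
A_X(w)\geq\gamma\sum_i\big(\cE^{\NA}_{L_i}(\phi_i)-\phi_i(w)\big).
$$
The right side is continuous in $w$, and $A_X$ is the greatest lower
semicontinuous extension of its values at divisorial points. So the inequality
holds on all of $X^{\NA}$. Integrate it against $\mu\in\cM^{1,\NA}(X)$ and take
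the supremum over the $\phi_i$.
\end{proof}

\subsection{A valuative criterion and the proof of Theorem \ref{main}}

The criterion below is due to Zhang, who indicates the coupled case in
\cite[Remark 5.3]{Zh}. We derive it from his estimate for one line bundle,
using Theorem \ref{known}(c) as in \cite{RTZ}.

\begin{thm}[{\cite[Proposition 4.2]{Zh}}]\label{quantization}
Let $0<\e<1$, and let $k$ be sufficiently large and divisible. Let
$s_1,\dots,s_N$ be a basis of $H^0(X,kL_i)$ that is orthonormal for
$\int|s|^2\omega_i^n$. Then every $u\in\cH(L_i)$ with $\sup u=0$ satisfies
$$
\det\Big(\int_X\langle s_j,s_l\rangle\,e^{-k(1-\e)u}\omega_i^n\Big)_{j,l}
\leq e^{-kN\cE_i(u)}.
$$
\end{thm}

\begin{prop}\label{sufficient}
Suppose that $A_X(\ord_Z)\geq\gamma'\sum_iS_{L_i}(Z)$ for every prime divisor
$Z$ over $X$. Then $D^{\cp}_{-\gamma}$ is bounded below for $0<\gamma<\gamma'$.
\end{prop}

\begin{proof}
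Fix $\beta\in(\gamma,\gamma')$ and $\eta>0$ with $(1+\eta)\beta<\gamma'$. By the
positivity of Tian's alpha invariant (see \cite{GZ}), there is $\alpha>0$ such
that $\int e^{-\alpha u}dV$ is uniformly bounded for $u\in\cH(L_i)$ with
$\sup u=0$. Choose $\e$ small, and then $k$ large and divisible, so that
Theorems \ref{knownNA}(c) and \ref{quantization} apply to every $L_i$ and
\begin{equation}\label{exponents}
\frac{m\gamma}k+\frac{m\gamma\e}\alpha+\frac\gamma\beta\leq1.
\end{equation}

Let $\phi\in\cH$ with $\sup\phi_i=0$. For each $i$, choose a basis
$(s_{ij})_{j=1}^{N_i}$ of $H^0(X,kL_i)$ that is orthonormal for
$\int|s|^2\omega_i^n$ and orthogonal for
$\int|s|^2e^{-k(1-\e)\phi_i}\omega_i^n$. Put
$$
\psi_i=\frac1{kN_i}\sum_j\log|s_{ij}|^2,\qquad \psi=\sum_i\psi_i,\qquad
h_i=\psi_i-(1-\e)\phi_i+\cE_i(\phi_i).
$$
H\"older's inequality and Theorem \ref{quantization} give
$$
\int_Xe^{kh_i}\omega_i^n\leq e^{k\cE_i(\phi_i)}\prod_j
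\Big(\int_X|s_{ij}|^2e^{-k(1-\e)\phi_i}\omega_i^n\Big)^{1/N_i}\leq1.
$$

For any choice of orthonormal bases, $\psi$ is a potential of the divisor
$B=\sum_{i,j}{\rm div}(s_{ij})/(kN_i)$. By Theorem \ref{knownNA}(c) and the
hypothesis, $\ord_ZB\leq(1+\eta)A_X(\ord_Z)/\gamma'$ for all $Z$. Hence
$e^{-\psi}\in L^p$ for $p<\gamma'/(1+\eta)$, and in particular for some
$p>\beta$. By Theorem \ref{known}(c), $\int e^{-\beta\psi}dV$ is a continuous
function on the compact set of tuples of orthonormal bases. It is therefore
bounded independently of $\phi$.

Finally,
$$
e^{-\gamma\sum_i(\phi_i-\cE_i(\phi_i))}
=\prod_ie^{\gamma h_i}\cdot\prod_ie^{-\gamma\e\phi_i}\cdot e^{-\gamma\psi}.
$$
The three kinds of factors are uniformly bounded in $L^{k/\gamma}$,
$L^{\alpha/(\gamma\e)}$ and $L^{\beta/\gamma}$, respectively. By
\eqref{exponents} and H\"older's inequality, the integral of the product is
bounded independently of $\phi$.
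\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1), (2) and (3) are equivalent by Proposition \ref{analytic}.
Lemma \ref{duality} and Proposition \ref{necessary} show that (2) implies (4),
and (5) is a special case of (4).

Assume (5). Given $v=\ord_Z$, let $\nu_j$ be the measures provided by Theorem
\ref{dirac} for $L=-K_X$. They converge weakly to $\delta_v$. By the lower
semicontinuity of the energy and Theorem \ref{knownNA}(b),
$$
A_X(v)=\lim_j\Ent^{\NA}(\nu_j)\geq(1+\e)\liminf_jE^{\cp,\NA}(\nu_j)
\geq(1+\e)\sum_iS_{L_i}(Z).
$$
Proposition \ref{sufficient} shows that $D^{\cp}_{-1-\e/2}$ is bounded below,
and (2) follows from Lemma \ref{duality}.
\end{proof}

\begin{rem}
The proof works with any ample $\Q$-line bundle in place of $-K_X$ in (5). It
also shows that (5) implies (4) with the same $\e$: apply Propositions
\ref{sufficient} and \ref{necessary}, and let $\gamma$ increase to $1+\e$. Both
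refinements are stated in \cite{AN}.
\end{rem}

\begin{thebibliography}{BBEGZ}
\small

\bibitem[AN]{AN} T. Aoi and S. Nakamura, Coupled free energy and a diagonal
approach to coupled K\"ahler--Einstein metrics, arXiv:2611.06968.

\bibitem[Ber]{Ber} R. Berman, A thermodynamical formalism for Monge--Amp\`ere
equations, Moser--Trudinger inequalities and K\"ahler--Einstein metrics,
Adv. Math. 248 (2013).

\bibitem[BBEGZ]{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and
A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano
varieties, J. Reine Angew. Math. 751 (2019).

\bibitem[BBGZ]{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi,
A variational approach to complex Monge--Amp\`ere equations,
Publ. Math. IH\'ES 117 (2013).

\bibitem[BBJ]{BBJ} R. Berman, S. Boucksom and M. Jonsson, A variational
approach to the Yau--Tian--Donaldson conjecture, J. Amer. Math. Soc. 34 (2021).

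\bibitem[Bern]{Bern} B. Berndtsson, A Brunn--Minkowski type inequality for Fano
manifolds and some uniqueness theorems in K\"ahler geometry,
Invent. Math. 200 (2015).

\bibitem[BlJ]{BlJ} H. Blum and M. Jonsson, Thresholds, valuations, and
K-stability, Adv. Math. 365 (2020).

\bibitem[BHJ17]{BHJ17} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs,
Ann. Inst. Fourier 67 (2017).

\bibitem[BHJ19]{BHJ19} S. Boucksom, T. Hisamoto and M. Jonsson, Uniform
K-stability and asymptotics of energy functionals in K\"ahler geometry,
J. Eur. Math. Soc. 21 (2019).

\bibitem[BJ18]{BJ18} S. Boucksom and M. Jonsson, A non-Archimedean approach to
K-stability, arXiv:1805.11160.

\bibitem[BJ22]{BJ22} S. Boucksom and M. Jonsson, Global pluripotential theory
over a trivially valued field, Ann. Fac. Sci. Toulouse Math. 31 (2022).

\bibitem[BJ23]{BJ23} S. Boucksom and M. Jonsson, A non-Archimedean approach to
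K-stability, II: divisorial stability and openness,
J. Reine Angew. Math. 805 (2023).

\bibitem[DR]{DR} T. Darvas and Y. Rubinstein, Tian's properness conjectures and
Finsler geometry of the space of K\"ahler metrics,
J. Amer. Math. Soc. 30 (2017).

\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, Semi-continuity of complex
singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds,
Ann. Sci. \'Ec. Norm. Sup\'er. 34 (2001).

\bibitem[ELN]{ELN} L. Ein, R. Lazarsfeld and M. Nakamaye, Zero-estimates,
intersection theory, and a theorem of Demailly, in Higher-dimensional complex
varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[FHX]{FHX} Y. Fang, J. Han and M. Xia, The envelope property for
unibranch projective varieties, with an appendix on the singular
Yau--Tian--Donaldson conjecture, arXiv:2611.26301.

\bibitem[FH]{FH} K. Fujita and Y. Hashimoto, On the coupled Ding stability and
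the Yau--Tian--Donaldson correspondence for Fano manifolds, arXiv:2412.04028.

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, Degenerate complex Monge--Amp\`ere
equations, EMS Tracts in Mathematics 26, 2017.

\bibitem[HW]{HW} J. Hultgren and D. Witt Nystr\"om, Coupled K\"ahler--Einstein
metrics, Int. Math. Res. Not. (2019), arXiv:1608.07209.

\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, Convex bodies associated
to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[Li]{Li} C. Li, Geodesic rays and stability in the cscK problem,
Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[RTZ]{RTZ} Y. Rubinstein, G. Tian and K. Zhang, Basis divisors and
balanced metrics, J. Reine Angew. Math. 778 (2021).

\bibitem[Tru]{Tru} A. Trusiani, A solution to the Yau--Tian--Donaldson
conjecture through special Fujita approximations, with an appendix by
S. Boucksom, arXiv:2605.30063.

\bibitem[Zh]{Zh} K. Zhang, A quantization proof of the uniform
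Yau--Tian--Donaldson conjecture, J. Eur. Math. Soc. 26 (2024),
arXiv:2102.02438.

\end{thebibliography}
\end{document}
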